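\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\va{\mathbf a}
\def\vb{\mathbf b}
\def\vr{\mathbf r}
\def\vu{\mathbf u}
\def\vv{\mathbf v}
\def\vw{\mathbf w}
\def\vx{\mathbf x}
\def\vD{\mathbf D}
\def\vX{\mathbf X}
\def\vY{\mathbf Y}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\mand{\qquad\mbox{and}\qquad}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}

\begin{document}

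\title[Characteristic polynomials over multiplicative groups]
{On the characteristic polynomials of matrices with elements from multiplicative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a set of $X$ elements of a multiplicative group of finite rank in a field of
characteristic zero. Manning, Ostafe and Shparlinski have bounded the number of $n\times n$
matrices over $\cX$ with a given characteristic polynomial by a power of $X$ with exponent
$3n^2/4+O(n)$. Here we show that the best possible exponent lies between $\fl{n^2/2}$ and
$n^2/2+6n\log n$, which determines it asymptotically. The same main term is optimal when zero
entries are allowed, and also for arbitrary sets of non-zero complex numbers with a small
product set.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}

Let $K$ be a field of characteristic zero. For a set $\cX\subseteq K$ of finite cardinality $X$
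and a monic polynomial $f\in K[T]$ of degree $n$, let $P_n(\cX,f)$ be the number of matrices
\[
\vX=\left(x_{i,j}\right)_{1\le i,j\le n}\in\cX^{n\times n}
\]
which satisfy
\begin{equation}\label{eq:charpoly}
\det(TI_n-\vX)=f(T)\,.
\end{equation}
We regard $n$ as fixed and $X$ as large, and we look for bounds which do not depend on $f$.

The classical case is that of the integers from an interval $[-H,H]$. For a fixed irreducible
$f\in\Z[T]$, the number of such matrices is of order $H^{n(n-1)/2}$ by a theorem of Eskin, Mozes
and Shah~\cite{EMS}. We refer to~\cite{BGS} for recent work on upper bounds for integer
matrices, and to~\cite{AKOS} for matrices with rational entries.

At the multiplicative end of the scale are the subsets of a group $\Gamma\subseteq K^*$ of
finite rank, such as geometric progressions, sets of $S$-units and sets of roots of unity. Ranks
of matrices over these groups have been studied by Alon and Solymosi~\cite{AlSol}. The problem
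of estimating $P_n(\cX,f)$ for $\cX\subseteq\Gamma$ is due to Manning, Ostafe and Shparlinski,
who show in~\cite[Theorem~2.4]{MOS} that for $n\ge3$,
\begin{equation}\label{eq:MOS}
P_n(\cX,f)\ll X^{\alpha(n)}\,,\qquad \alpha(n)=\frac34n^2-\frac14n+O(1)\,,
\end{equation}
with an explicit $\alpha(n)$. Bhakta, Ostafe and Shparlinski~\cite[Theorem~A.1]{BOS} have since
replaced $\alpha(n)$ with $\alpha(n)-1$ for $n\equiv1\pmod4$. For $n=2$ the optimal exponent is
$2$, see~\cite[Section~2.3]{MOS}. For larger $n$ no matching lower bound is given
in~\cite{MOS}, and the true size of the exponent has remained open.

The bound~\eqref{eq:MOS} uses only that $f$ determines $\Tr\vX$ and $\Tr\vX^2$. This information
cannot give a constant smaller than $3/4$, as the products $x_{i,j}x_{j,i}$ may cancel in pairs,
at the price of one condition for every four entries. On the other hand, by a theorem of
Gerstenhaber~\cite{Ger}, a \emph{linear space} of nilpotent matrices has dimension at most
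$n(n-1)/2$. Matrices over $\Gamma$ satisfying~\eqref{eq:charpoly} come in families
parametrised by monomials rather than by linear forms, and the question is whether such families
can be substantially larger.

\subsection{Main results}

We show that they cannot, and that the correct constant is $1/2$. Throughout, $\log$ is the
natural logarithm, and the implied constants may depend only on $n$ and on the rank of $\Gamma$.

\begin{theorem}\label{thm:upper}
Let $n\ge2$ and let $\Gamma\subseteq K^*$ be a group of finite rank. Then, uniformly over monic
polynomials $f\in K[T]$ of degree $n$ and sets $\cX$ of cardinality $X$,
\begin{itemize}
\item for $\cX\subseteq\Gamma$, we have
\[
P_n(\cX,f)\ll X^{n^2/2+6n\log n}\,,
\]
\item for $\cX\subseteq\Gamma\cup\{0\}$, we have
\[
P_n(\cX,f)\ll X^{n^2/2+3n^{5/3}}\,.
\]
\end{itemize}
\end{theorem}

If $0\in\cX$, then strictly triangular matrices show that the main term $n^2/2$ cannot be
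lowered. These matrices are not available for $\cX\subseteq\Gamma$, but there is an even larger
family without any zero entries.

\begin{theorem}\label{thm:lower}
Let $n\ge2$, and let $f=T^n$ for even $n$ and $f=T^{n-1}(T-1)$ for odd $n$. If $g\in K^*$ is not
a root of unity and $N\ge1$ is an integer, then for the set
$\cX=\{\pm g^s:~s\in\Z,\ |s|\le3N\}$ we have
\[
P_n(\cX,f)\gg X^{\fl{n^2/2}}\,.
\]
\end{theorem}

Thus, if $\beta(n)$ is the infimum of the exponents which can replace $\alpha(n)$
in~\eqref{eq:MOS}, then
\begin{equation}\label{eq:beta}
\fl{n^2/2}\le\beta(n)\le n^2/2+6n\log n\,,
\end{equation}
and so $\beta(n)/n^2\to1/2$. We do not determine the second order term of $\beta(n)$, see
Conjecture~\ref{conj:exact}. We have not optimised the constant $6$ either. As it stands, the
first bound of Theorem~\ref{thm:upper} improves those of~\cite{BOS,MOS} for all $n\ge120$.

The dependence on $\Gamma$ in our argument is good enough to give a result for arbitrary sets, in
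terms of the product set $\cX\cdot\cX=\{xy:~x,y\in\cX\}$.

\begin{theorem}\label{thm:products}
For every $n\ge2$ there is a constant $c(n)$ with the following property. If $\kappa\ge2$ and
$\cX\subseteq\C^*$ is a set of cardinality $X$ with $\#(\cX\cdot\cX)\le\kappa X$, then for any
monic $f\in\C[T]$ of degree $n$,
\[
P_n(\cX,f)\le\kappa^{c(n)}X^{n^2/2+6n\log n}\,.
\]
\end{theorem}

The sets of Theorem~\ref{thm:lower} satisfy this assumption with $\kappa=2$, so here too the
main term of the exponent is optimal.

As in~\cite{AKOS,MOS}, we discard most of the information contained in $f$. In fact, all our
upper bounds hold for the number of solutions to the single equation $\Tr\vX^4=t$. The theory of
unit equations forces every monomial of this equation to be tied to another one, over which we
have no control. The fourth power is useful because a $4$-cycle is determined by two opposite
arcs, so a different monomial cannot contain both of them. We exploit this by averaging the
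resulting relations and estimating the diagonal entries of an orthogonal projection.

\section{Some results on multiplicative groups and closed walks}

\subsection{Equations in multiplicative groups}

We recall the following bound of Amoroso and Viada~\cite[Theorem~6.2]{AmVi}.

\begin{lemma}\label{lem:AV}
Let $\Delta$ be a subgroup of $(K^*)^m$ of finite rank $r$ and let $c_1,\ldots,c_m\in K^*$. Then
the equation
\[
c_1y_1+\ldots+c_my_m=1,\qquad (y_1,\ldots,y_m)\in\Delta\,,
\]
has at most $(8m)^{4m^4(m+r+1)}$ solutions for which no non-empty subsum of the left hand side
vanishes.
\end{lemma}

For $\vx\in(K^*)^m$ and $\vv\in\Z^m$ we write $\vx^{\vv}=x_1^{v_1}\cdots x_m^{v_m}$.

\begin{lemma}\label{lem:binomial}
Let $m\le n^2$, let $\vv_1,\ldots,\vv_s\in\Z^m$ have all coordinates in $[-4,4]$, and let $d$ be
the dimension of their orthogonal complement in $\R^m$. Then for any
$\lambda_1,\ldots,\lambda_s\in K^*$ and any set $\cX\subseteq K$ of cardinality $X$, the system
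\[
\vx^{\vv_i}=\lambda_i,\qquad i=1,\ldots,s\,,
\]
has $O(X^d)$ solutions $\vx\in(\cX\setminus\{0\})^m$, where the implied constant depends only on
$n$.
\end{lemma}

\begin{proof}
We may assume that $d<m$. The matrix with rows $\vv_i$ has a square submatrix of size $m-d$ with
determinant $D\ne0$, and clearly $D=O(1)$. We fix the $d$ variables which do not correspond to
its columns, in at most $X^d$ ways. Combining the equations with exponents taken from the
adjugate of the submatrix, we see that the $D$-th power of each remaining variable is now
determined. Hence each of them takes at most $|D|$ values.
\end{proof}

\subsection{Sets with few products}

The idea of applying unit equations to sets with a small product set through a Freiman-type
theorem goes back to Chang~\cite{Chang}, see also Mudgal~\cite{Mud}. We use the theorem of
Gowers, Green, Manners and Tao~\cite[Theorem~1.3]{GGMT}: if $M\ge2$ and a finite set
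$\cY\subseteq\Z^D$ satisfies $\#(\cY+\cY)\le M\#\cY$, then some $\cZ\subseteq\cY$ with
$\#\cZ\ge M^{-C}\#\cY$ lies in an affine subspace of dimension at most $C\log M$, where $C$ is an
absolute constant.

\begin{lemma}\label{lem:cover}
There is an absolute constant $C_0$ such that any set $\cX$ as in Theorem~\ref{thm:products} is
covered by at most $\kappa^{C_0}$ cosets of a group $\Gamma\subseteq\C^*$ of rank at most
$C_0\log\kappa$.
\end{lemma}

\begin{proof}
Let $G$ be the group generated by $\cX$, let $\varphi:G\to\Z^D$ be the quotient map by its
torsion subgroup, and let $\cY=\varphi(\cX)$. Let $\cF$ be a largest intersection of $\cX$ with
a fibre of $\varphi$. Each element of $\cY+\cY$ has a preimage in $\cX\cdot\cX$. Multiplying
these preimages by $\cF$ and using the Pl\"unnecke inequality~\cite[Section~6.5]{TaoVu}, we get
\[
\#\cF\cdot\#(\cY+\cY)\le\#(\cX\cdot\cX\cdot\cX)\le\kappa^3X\le\kappa^3\#\cF\cdot\#\cY\,.
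\]
So the above theorem applies with $M=\kappa^3$, and the resulting set $\cZ$ satisfies
$\#(\cY+\cZ)\le\kappa^{3+3C}\#\cZ$. By the Ruzsa covering lemma~\cite[Section~2.4]{TaoVu}, the
set $\cY$ is covered by at most $\kappa^{3+3C}$ translates of $\cZ-\cZ$. We take $\Gamma$ to be
the preimage under $\varphi$ of the group generated by $\cZ-\cZ$.
\end{proof}

\subsection{Closed walks of length four}\label{sec:walks}

Let $\cE\subseteq\{1,\ldots,n\}^2$. We view $\cE$ as a directed graph, in which the arc $(i,j)$
has tail $i$ and head $j$, and we denote by $\cE_0$ the set of its arcs which are not loops.

To a closed walk $(i_1,i_2,i_3,i_4)$ in $\cE$ we attach the vector $\va\in\Z^{\cE}$ which records
how many times each arc is traversed, so that
\[
\vx^{\va}=x_{i_1,i_2}x_{i_2,i_3}x_{i_3,i_4}x_{i_4,i_1}\,.
\]
Let $\cW$ be the set of distinct vectors which arise in this way. We call $\va\in\cW$ a
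\emph{cycle} if $i_1,i_2,i_3,i_4$ are pairwise distinct. We write $\overline\va\in\R^{\cE_0}$ for
the vector obtained from $\va$ by deleting the coordinates of the loops, and
$\cS(\va)\subseteq\cE_0$ for the support of $\overline\va$. Finally, $\|\cdot\|$ is the
Euclidean norm.

The next lemma says that, on average, two members of a large family of closed walks have hardly
more than one arc in common.

\begin{lemma}\label{lem:norm}
For any set $\cB\subseteq\cW\cup\{\mathbf0\}$ of cardinality $k$, we have
\[
\Bigl\|\sum_{\vb\in\cB}\overline\vb\Bigr\|^2\le k^2+(8n+14)k\,.
\]
\end{lemma}

\begin{proof}
Let $\vw$ be the sum in question and let $\vw_0$ be the sum of the indicator vectors of the sets
$\cS(\vb)$, $\vb\in\cB$. An arc $(i,j)\in\cE_0$ is traversed more than once only by the walk
$(i,j,i,j)$ and its rotation. Hence all coordinates of $\vw-\vw_0$ are $0$ or $1$, and
\begin{equation}\label{eq:w w0}
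\|\vw\|^2-\|\vw_0\|^2=\langle\vw-\vw_0,\vw+\vw_0\rangle\le8k\,.
\end{equation}
Since $h\le1+\binom h2$ for every integer $h\ge0$, we also have
\begin{equation}\label{eq:w0}
\|\vw_0\|^2=\sum_{\va,\vb\in\cB}\#\left(\cS(\va)\cap\cS(\vb)\right)
\le k^2+\sum_{\va\in\cB}\ \sum_{\{e,e'\}\subseteq\cS(\va)}W(e,e')\,,
\end{equation}
where the inner sum is over unordered pairs of distinct arcs, and $W(e,e')$ is the number of
$\vb\in\cW$ with $e,e'\in\cS(\vb)$.

A closed walk through $e$ and $e'$ can be rotated so that it starts with $e$. At most one such
walk has $e'$ in the third place. At most $n$ have $e'$ in the second place, and this requires
that the head of $e$ is the tail of $e'$. At most $n$ have $e'$ in the fourth place, and this
requires that the head of $e'$ is the tail of $e$.

The set $\cS(\va)$ has at most four arcs, and no vertex is the tail of more than two of them.
So it contains at most $6$ unordered pairs, and at most $8$ ordered pairs in which the head of
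the first arc is the tail of the second. Therefore the inner sum in~\eqref{eq:w0} is at most
$8n+6$, which together with~\eqref{eq:w w0} gives the result.
\end{proof}

\subsection{Linear relations between closed walks}\label{sec:relations}

Let $\cW^*$ be one of the sets $\cW$ and $\cW\cup\{\mathbf0\}$, and let $\sigma$ be an arbitrary
permutation of $\cW^*$ without fixed points. Our goal is to estimate the dimension of the space
\[
\Lambda(\cE,\sigma)=\left\{\xi\in\R^{\cE}:~\langle\xi,\va-\sigma(\va)\rangle=0
\text{ for all }\va\in\cW^*\right\}\,.
\]
Let $\Lambda_0\subseteq\R^{\cE_0}$ be the orthogonal complement of the vectors
$\overline\va-\overline{\sigma(\va)}$, $\va\in\cW^*$. It can be identified with the subspace of
$\Lambda(\cE,\sigma)$ on which the coordinates of the loops vanish. Let $\Pi$ be the orthogonal
projection onto $\Lambda_0$, let $\delta_e$, $e\in\cE_0$, be the standard basis of
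$\R^{\cE_0}$, and put
\[
\pi_e=\langle\Pi\delta_e,\delta_e\rangle=\|\Pi\delta_e\|^2\le1\,.
\]
The trace of $\Pi$ is $\dim\Lambda_0$, and hence
\begin{equation}\label{eq:dim}
\dim\Lambda(\cE,\sigma)\le n+\sum_{e\in\cE_0}\pi_e\,.
\end{equation}

For $e\in\cE_0$, we consider the cycles through $e$ which $\sigma$ moves off $e$, that is,
\[
\cA_e=\left\{\va\in\cW:~\va\text{ is a cycle},\ e\in\cS(\va),\
e\notin\cS(\sigma(\va))\right\}\,,
\]
and we set $k_e=\#\cA_e$. The following estimate is in the spirit of the rank bounds for design
matrices of Barak, Dvir, Wigderson and Yehudayoff~\cite{BDWY}, which also rest on averaging many
sparse relations through one coordinate.

\begin{lemma}\label{lem:projection}
If $n\ge5$ and $k_e\ge1$, then
\[
\pi_e\le\frac12+\frac{3n}{k_e}\,.
\]
\end{lemma}

\begin{proof}
Write $k=k_e$ and define $\vu,\vv\in\R^{\cE_0}$ by
\[
\delta_e+\vu=\frac1k\sum_{\va\in\cA_e}\overline\va\mand
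\vv=\frac1k\sum_{\va\in\cA_e}\overline{\sigma(\va)}\,.
\]
Both $\vu$ and $\vv$ have non-negative coordinates, and both vanish at $e$.

Any arc other than $e$ lies in at most $n-3$ cycles through $e$. So the coordinates of $\vu$ do
not exceed $(n-3)/k$, and their sum is $3$. Since $\sigma$ is injective, we can also apply
Lemma~\ref{lem:norm} to the set $\sigma(\cA_e)$, which has $k$ elements. Thus
\[
\|\vu\|^2\le\frac{3n-9}{k}\mand\|\vv\|^2\le1+\frac{8n+14}{k}\,.
\]

The vector $\vr=\delta_e+\vu-\vv$ is orthogonal to $\Lambda_0$, that is, $\Pi\vr=\mathbf0$. Using
that $\langle\vu,\vv\rangle\ge0$, we derive
\begin{align*}
\pi_e&=\left\|\Pi\left(\delta_e-\vr/2\right)\right\|^2\le\left\|\delta_e-\vr/2\right\|^2
=\frac{1+\|\vu-\vv\|^2}{4}\\
&\le\frac{1+\|\vu\|^2+\|\vv\|^2}{4}\le\frac12+\frac{11n+5}{4k}\,,
\end{align*}
and $11n+5\le12n$ for $n\ge5$.
\end{proof}

An individual $k_e$ may well be zero, but we now show that this cannot happen too often. We say
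that two arcs $(i,j),(i',j')\in\cE_0$ are \emph{linked} if $i,j,i',j'$ are pairwise distinct and
$(j,i'),(j',i)\in\cE$.

\begin{lemma}\label{lem:linked}
Any set $\cU\subseteq\cE_0$ contains at most $\sum_{e\in\cU}k_e$ unordered pairs of linked arcs.
\end{lemma}

\begin{proof}
Let $e=(i,j)$ and $e'=(i',j')$ be linked, and let $\va$ be the cycle given by the walk
$(i,j,i',j')$. As $e$ and $e'$ have no common vertex, they occupy opposite places in any closed
walk of length four which contains them. So $\va$ is the only element of $\cW^*$ whose support
contains both arcs. Since $\sigma(\va)\ne\va$, we have $\va\in\cA_e$ or $\va\in\cA_{e'}$. Say
$\va\in\cA_e$, and assign $(e,\va)$ to the pair $\{e,e'\}$. This assignment is injective, because
$e'$ is the arc of $\va$ opposite to $e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

\subsection{Reduction to linear algebra}\label{sec:reduction}

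With Theorem~\ref{thm:products} in mind, we assume more generally that $\cX\setminus\{0\}$ is
covered by $L\ge1$ cosets of a group $\Gamma$ of rank $\rho$. In this subsection $C_1,C_2,C_3$
depend only on $n$.

If $\vX$ satisfies~\eqref{eq:charpoly}, then $\Tr\vX^4=t$, where $t\in K$ is the sum of the
fourth powers of the roots of $f$. We fix the set $\cE$ of positions of the non-zero entries of
$\vX$, as well as the coset of $\Gamma$ containing each of these entries. There are at most
$(L+1)^{n^2}$ such choices.

Let $\vx=(x_{i,j})_{(i,j)\in\cE}$. In the notation of Section~\ref{sec:walks}, we have
$\Tr\vX^4=\sum_{\va\in\cW}c_{\va}\vx^{\va}$ with some positive integers $c_{\va}$, which are
non-zero in $K$. If $t=0$, we put $\cW^*=\cW$. Otherwise we put $\cW^*=\cW\cup\{\mathbf0\}$ and
$c_{\mathbf0}=-t$. Our equation becomes
\begin{equation}\label{eq:trace}
\sum_{\va\in\cW^*}c_{\va}\vx^{\va}=0\,.
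\end{equation}
It has at most $n^4+1$ terms, none of which is zero.

We now use the standard splitting into minimal vanishing subsums, as in~\cite{Lau,MOS}. For
each solution to~\eqref{eq:trace} there is a partition of $\cW^*$ into blocks such that the sum
over each block vanishes, while no sum over a non-empty proper subset of a block does. Every
block has at least two elements. We fix the partition, in at most $C_1$ ways, and let $\sigma$
permute each block cyclically. Then $\sigma$ has no fixed points. (If $\cW^*$ is empty, then so
are the partition and $\sigma$.)

For a block $\cB$ and a fixed $\vb\in\cB$, we have
\[
\sum_{\va\in\cB\setminus\{\vb\}}\left(-c_{\va}/c_{\vb}\right)\vx^{\va-\vb}=1\,,
\]
and no non-empty subsum on the left vanishes. Each $\vx^{\va-\vb}$ lies in a prescribed coset of
$\Gamma$, a representative of which we absorb in the coefficient. So Lemma~\ref{lem:AV} applies
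with $m=\#\cB-1$ and the group $\Delta=\Gamma^m$ of rank $m\rho$. Doing this for all blocks, we
see that the tuple
\[
\left(\vx^{\va-\sigma(\va)}\right)_{\va\in\cW^*}
\]
takes at most $C_2^{\rho+1}$ values. By Lemma~\ref{lem:binomial}, each value comes from
$O\left(X^{\dim\Lambda(\cE,\sigma)}\right)$ vectors $\vx$. Therefore
\begin{equation}\label{eq:reduction}
P_n(\cX,f)\le C_3^{\rho+1}L^{n^2}\max_{\cE,\sigma}X^{\dim\Lambda(\cE,\sigma)}\,,
\end{equation}
with $\cE$ and $\sigma$ as in Section~\ref{sec:relations}. If $0\notin\cX$, then only
$\cE=\{1,\ldots,n\}^2$ has to be considered.

\subsection{The case of $\cX\subseteq\Gamma$}\label{sec:no zeros}

Let $\cE=\{1,\ldots,n\}^2$. We show that for any $\sigma$,
\begin{equation}\label{eq:dim full}
\dim\Lambda(\cE,\sigma)\le n^2/2+6n\log n\,.
\end{equation}
For $2\le n\le11$ the right hand side exceeds $n^2$, so we assume that $n\ge12$.

We list the arcs of $\cE_0$ as $e_1,\ldots,e_{n(n-1)}$ in non-decreasing order of $k_e$. Any two
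arcs without a common vertex are now linked, and fewer than $4n$ arcs meet a given pair of
vertices. Hence there are at least $m(m-4n)/2$ linked pairs among $e_1,\ldots,e_m$. By
Lemma~\ref{lem:linked} this number is at most $mk_{e_m}$, so
\[
k_{e_m}\ge(m-4n)/2\,.
\]
Lemma~\ref{lem:projection} now gives
\[
\pi_{e_m}\le\frac12+\frac{6n}{m-4n},\qquad m>4n\,.
\]
We use this bound for $m>16n$, and the trivial bound $\pi_{e_m}\le1$ for $m\le16n$.
By~\eqref{eq:dim},
\begin{align*}
\dim\Lambda(\cE,\sigma)&\le n+\frac{n(n-1)}2+8n+\sum_{12n<h\le n^2}\frac{6n}{h}\\
&\le\frac{n^2}2+\frac{17}{2}n+6n\log\frac n{12}\,.
\end{align*}
As $6\log12>17/2$, we obtain~\eqref{eq:dim full}. Substituting it in~\eqref{eq:reduction} with
$L=1$ proves the first bound.

\subsection{The case of $\cX\subseteq\Gamma\cup\{0\}$}

Now $\cE$ is arbitrary, and by~\eqref{eq:reduction} it is enough to show that
\begin{equation}\label{eq:dim general}
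\dim\Lambda(\cE,\sigma)\le n^2/2+3n^{5/3}\,.
\end{equation}
This is trivial for $n\le4$, so let $n\ge5$.

We call an arc $(i,j)\in\cE_0$ \emph{reversible} if $(j,i)\in\cE_0$, and we list the reversible
arcs as $e_1,\ldots,e_R$ in non-decreasing order of $k_e$. A pair of vertices which carries only
one arc contributes at most $1$ to the sum in~\eqref{eq:dim}. Hence
\begin{equation}\label{eq:reversible}
\dim\Lambda(\cE,\sigma)\le n+\frac{n(n-1)}2+\sum_{m=1}^R\left(\pi_{e_m}-\frac12\right)\,.
\end{equation}

Put $m_0=2n^{5/3}$, take $m$ with $m_0<m\le R$, and let $\cU=\{e_1,\ldots,e_m\}$. By two
applications of the Cauchy inequality, there are at least $m^4/n^4$ quadruples $(i,j,i',j')$ with
\[
(i,j),\ (i,j'),\ (i',j),\ (i',j')\in\cU\,.
\]
At most $2mn\le m^4/(2n^4)$ of them have $i=i'$ or $j=j'$. In each of the others all four
vertices are distinct, as $\cU$ has no loops. Moreover, $(i,j)$ and $(i',j')$ are then linked,
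since $(i',j)$ and $(i,j')$ are reversible. So $\cU$ contains at least $m^4/(4n^4)$ unordered
linked pairs, and Lemmas~\ref{lem:linked} and~\ref{lem:projection} yield
\[
k_{e_m}\ge\frac{m^3}{4n^4}\mand\pi_{e_m}\le\frac12+\frac{12n^5}{m^3}\,.
\]
Using $\pi_{e_m}\le1$ for $m\le m_0$, we see that the sum in~\eqref{eq:reversible} is at most
\[
\frac{m_0}2+12n^5\left(\frac1{m_0^3}+\frac1{2m_0^2}\right)=\frac52n^{5/3}+\frac32\,.
\]
Since $n+3\le n^{5/3}$ for $n\ge5$, this implies~\eqref{eq:dim general} and concludes the proof.

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:products}}

\subsection{Proof of Theorem~\ref{thm:lower}: The case of even $n$}\label{sec:even}

Let $n=2m$ and $\cG=\{g^s:~s\in\Z,\ |s|\le N\}$, so that $\#\cG\gg X$. We consider matrices
$\vY=(\vY_{a,b})_{1\le a,b\le m}$ built from $2\times2$ blocks of the shape
\[
\begin{pmatrix}y&z\\y&z\end{pmatrix}\ \text{ if }a<b,\qquad
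\begin{pmatrix}y&-y\\y&-y\end{pmatrix}\ \text{ if }a=b,\qquad
\begin{pmatrix}y&-y\\z&-z\end{pmatrix}\ \text{ if }a>b\,,
\]
where the parameters $y,z\in\cG$ are chosen independently for each block.

Write $K^n=V_1\oplus\ldots\oplus V_m$ according to the blocks. Let $\vu_a\in V_a$ be the vector
whose two coordinates equal $1$, and let $U$ be the span of $\vu_1,\ldots,\vu_m$. The block
$\vY_{a,b}$ maps $V_b$ into $K\vu_a$ if $a\le b$, and it annihilates $\vu_b$ if $a\ge b$. Hence
\[
\vY\vu_b\in\sum_{a<b}K\vu_a\mand\vY V_b\subseteq U+\sum_{a>b}V_a\,.
\]
So $U$ is invariant, and $\vY$ is strictly upper triangular on $U$ and strictly lower triangular
on $K^n/U$. Therefore $\vY$ is nilpotent, and so is
\[
\vX=\vD\vY\vD^{-1},\qquad\vD=\operatorname{diag}(1,t_1,1,t_2,\ldots,1,t_m)\,,
\]
for any $t_1,\ldots,t_m\in\cG$. All entries of $\vX$ belong to $\cX$. Its diagonal blocks
\[
\begin{pmatrix}y&-y/t_a\\t_ay&-y\end{pmatrix}
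\]
are nilpotent matrices of the kind used for $n=2$ in~\cite[Section~2.3]{MOS}. They determine
$t_1,\ldots,t_m$, after which $\vX$ determines $\vY$. Thus different choices of our
\[
2m(m-1)+m+m=n^2/2
\]
parameters give different matrices, and the result follows.

\subsection{Proof of Theorem~\ref{thm:lower}: The case of odd $n$}\label{sec:odd}

Let $n=2m+1$. We border the above matrix $\vY$ with the last column and the last row
\[
(y_1,y_1,\ldots,y_m,y_m,1)^t\mand(z_1,-z_1,\ldots,z_m,-z_m,1)\,,
\]
where $y_a,z_a\in\cG$, and we append the diagonal entry $1$ to $\vD$. The new row annihilates
$U$, so $U$ is still invariant. The last basis vector $\vw$ is mapped into $\vw+U$. The actions
on $U$ and on $K^n/(U+K\vw)$ are nilpotent as before, so the characteristic polynomial is
$T^{n-1}(T-1)$. Again $\vX$ has entries in $\cX$ and determines all parameters, whose number is
now $2m^2+2m=\fl{n^2/2}$.

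\begin{remark}\label{rem:any f}
The special choice of $f$ in Theorem~\ref{thm:lower} affects only the lower order terms. Suppose
that $f$ splits over $K$ and, if $n$ is odd, has a non-zero root, which we put in the corner
entry. Group the other roots in pairs $\lambda,\mu$, take $\vD=I_n$, and use the fixed diagonal
blocks
\[
\begin{pmatrix}w&\lambda-w\\w-\mu&\lambda+\mu-w\end{pmatrix},\qquad
w\notin\{0,\lambda,\mu,\lambda+\mu\}\,.
\]
Such a block acts as $\lambda$ on $K\vu_a$ and as $\mu$ on $V_a/K\vu_a$. After adding the fixed
entries to $\cX$, we obtain a subset of a group of rank at most $2n+1$ with
$P_n(\cX,f)\gg X^{n^2/2-n}$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:products}}

By Lemma~\ref{lem:cover}, the inequality~\eqref{eq:reduction} applies with $L\le\kappa^{C_0}$ and
$\rho\le C_0\log\kappa$. As $\kappa\ge2$, the factor $C_3^{\rho+1}L^{n^2}$ is at most
$\kappa^{c(n)}$ for a suitable $c(n)$. Since $0\notin\cX$, it remains to
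recall~\eqref{eq:dim full}.

\section{Comments}

\subsection{Conjectured estimate}

The term $6n\log n$ in~\eqref{eq:beta} comes from the arcs with small $k_e$, and we see no
construction which exploits them. Moreover, our argument uses only one of the $n$ equations
contained in~\eqref{eq:charpoly}. We therefore expect that Theorem~\ref{thm:lower} is exact, as
it is for $n=2$.

\begin{conj}\label{conj:exact}
For any group $\Gamma\subseteq K^*$ of finite rank, any set $\cX\subseteq\Gamma\cup\{0\}$ of
cardinality $X$ and any monic $f\in K[T]$ of degree $n\ge2$, we have
\[
P_n(\cX,f)\ll X^{\fl{n^2/2}}\,.
\]
\end{conj}

\subsection{Further questions}

Theorem~\ref{thm:lower} shows that the exponent $n(n-1)/2$ of the integer case does not extend
to all finite sets of real numbers. We do not know whether the factor $\kappa^{c(n)}$ in
Theorem~\ref{thm:products} can be replaced by a constant depending only on $n$, which would give
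the main term $n^2/2$ for arbitrary sets.

The families of Sections~\ref{sec:even} and~\ref{sec:odd} and of Remark~\ref{rem:any f} have
invariant subspaces defined over $K$. It is natural to ask how much smaller $P_n(\cX,f)$ is when
$f$ is irreducible over $K$, and also what the optimal exponent is for symmetric matrices.

\end{document}
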